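\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[A theorem of Miyazaki and Pink]
{A theorem of Miyazaki and Pink on $a^x+b^y=c^z$ \\ via Pad\'e approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyazaki and Pink proved the conjecture of Scott and Styer on the number of solutions to $a^x+b^y=c^z$ when the orders of $a$ and $b$ modulo $c$, taken up to sign, are coprime.
Their proof ends with a computer sieve lasting many days.
We give a shorter proof in which the sieve is replaced by one inequality on Pad\'e approximants.
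The inequality shows that the determinant $xY-Xy$ of two solutions has no divisor of moderate size, and this bounds $a$ and $b$ by hand.
The bounds fall within a range of small bases for which Styer has verified the conjecture independently.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $a,b$ and $c$ be relatively prime integers greater than $1$, and consider
\begin{equation}\label{abc}
a^x+b^y=c^z
\end{equation}
in positive integers $x,y$ and $z$.
Bennett \cite{Be} showed that the related equation $a^x-b^y=c$ has at most two solutions.
The same bound for \eqref{abc} is due to Scott and Styer \cite{ScSt} for odd $c$, and to Miyazaki and Pink \cite{MP1} in general, the only exception being $\{a,b\}=\{3,5\}$, $c=2$, with three solutions.
Four triples with more than one solution are given by
\begin{equation}\label{four}
\begin{gathered}
3+5=2^3,\ \ 3^3+5=2^5,\ \ 3+5^3=2^7;\qquad 3+13=2^4,\ \ 3^5+13=2^8;\\
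2^2+5=3^2,\ \ 2+5^2=3^3;\qquad 2+7=3^2,\ \ 2^5+7^2=3^4.
\end{gathered}
\end{equation}
The other known triples are
\begin{equation}\label{others}
\begin{gathered}
(2,3,11),\ (3,10,13),\ (2,3,35),\ (2,89,91),\ (2,5,133),\ (2,3,259),\\
(3,13,2200),\ (2,91,8283),\ (2,2^k-1,2^k+1)\ \ (k\ge2).
\end{gathered}
\end{equation}
Each triple in \eqref{others} has two solutions, at least one of them with $z=1$.

\begin{conj}[\cite{ScSt}]\label{conj}
If none of $a,b,c$ is a perfect power and \eqref{abc} has two solutions, then, up to the order of $a$ and $b,$ the triple $(a,b,c)$ occurs in \eqref{four} or \eqref{others}$.$
\end{conj}

\begin{definition}
The extended multiplicative order $e_c(a)$ is the order of $a$ in the group $(\Z/c\Z)^\times/\{\pm1\}.$
\end{definition}

Our aim is a simpler proof of the main theorem of \cite{MP2}.

\begin{thm}\label{th1}
Suppose that $\gcd(e_c(a),e_c(b))=1.$
Then \eqref{abc} has at most one solution, unless $(a,b,c)$ or $(b,a,c)$ is one of
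$(3,5,2),$ $(3,13,2),$ $(2,5,3),$ $(2,7,3)$ and $(3,13,4).$
\end{thm}

Here perfect powers are allowed.
The convention of Conjecture \ref{conj} removes $(3,13,4)$ and gives the statement in \cite{MP2}.
We deduce Theorem \ref{th1} from the following, which is proved without a computer.

\begin{thm}\label{th2}
Suppose that each of $a,b$ is congruent to $1$ or $-1$ modulo $c,$ and that \eqref{abc} has distinct solutions $(x,y,z)$ and $(X,Y,Z)$ with $\gcd(x,X)=\gcd(y,Y)=1.$
Then either $\max\{a,b\}<3600,$ or $\min\{a,b\}\le130$ and $\max\{a,b\}<10^5.$
\end{thm}

Let $z\le Z$ and $\Delta=|xY-Xy|$.
The proof in \cite{MP2} bounds the size of $\Delta$ by two theorems of Bugeaud and sieves what is left; one case alone has about 31 million candidates and takes 11 days.
We look at the divisors of $\Delta$ instead.
The smaller solution gives a rational number $\gamma=\pm a^x/b^y$ which is $c$-adically very close to $1$.
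If $r\mid\Delta$, the larger solution gives an excellent rational approximation to a power of $\gamma^{1/r}$, and Pad\'e approximants show that it is too good to exist.
Only a few values of $\Delta$ survive.

Apart from classical facts, the proof of Theorem \ref{th2} quotes one bound of Bugeaud and one parity lemma of Scott, both also used in \cite{MP2}.
For the small bases left by Theorem \ref{th2} we quote a theorem of Styer.
That theorem is a computer verification of a finite range, and we do not replace it by a hand argument.

The reduction in Section \ref{sec-reduce}, Lemma \ref{coprime}, the divisibility $D\mid\Delta$ and the use of Bugeaud's bound follow ideas of \cite{MP2}; we give all proofs.
Lemmas \ref{T3} and \ref{gap} extend arguments from Section 5 of that paper, and a related congruence appears in \cite[Section 5]{MSS}.
The Pad\'e approximants go back to Thue and Siegel; see \cite{Beu}, and \cite{BeSc} for a $p$-adic use.
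Applying them to roots of a solution of a unit equation is an idea found in \cite{Ev,Bo}.
What seems to be new is to take a divisor of $\Delta$ as the order of the root.

Section \ref{sec-reduce} derives Theorem \ref{th1} from Theorem \ref{th2}.
After the preliminaries of Section \ref{sec-pre}, we bound $Z/z$ from below in Section \ref{sec-lower} and from above in Section \ref{sec-upper}.
The bounds are compared in Section \ref{sec-proof}.

\section{Reducing to Theorem \ref{th2}}\label{sec-reduce}

\begin{prop}[Styer {\cite[Theorem 1]{St}}]\label{styer}
Conjecture $\ref{conj}$ holds if $c<10^{10}$ and either $a,b<3600,$ or $a\le130$ and $b<10^5.$
\end{prop}

The proof of this proposition does not use Theorem \ref{th1}.

\begin{proof}[Proof of Theorem $\ref{th1}$, assuming Theorem $\ref{th2}$]
In any solution, $a^x$ and $b^y$ have the same class in $(\Z/c\Z)^\times/\{\pm1\}$.
The order of this class divides both $e_c(a)$ and $e_c(b)$, so $a^x$ and $b^y$ are $\pm1$ modulo $c$.
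In particular $a^x+b^y>c$, so that $z\ge2$.

Given two solutions, apply Theorem \ref{th2} to the bases $a^{\gcd(x,X)}$ and $b^{\gcd(y,Y)}$.
Both are at least $c-1$, so $c<10^{10}$.
Write $a,b,c$ as powers of $a_0,b_0,c_0$, none a perfect power.
By Proposition \ref{styer}, up to order, $(a_0,b_0,c_0)$ occurs in \eqref{four} or \eqref{others}.
Our two solutions are among those described there, by \cite{MP1}.
Since $z,Z\ge2$, the triples in \eqref{others} are excluded.
Comparing exponents in \eqref{four} gives $a=a_0$, $b=b_0$, and either $c=c_0$ or $\{a,b\}=\{3,13\}$, $c=4$.
\end{proof}

\section{Preliminaries for Theorem \ref{th2}}\label{sec-pre}

From now on, suppose that Theorem \ref{th2} fails, with $2\le z\le Z$.
Put
\begin{gather*}
q=c^z,\quad L=\log q,\quad T=Z/z,\quad \Delta=|xY-Xy|,\\
h=\min\{a,b\},\quad \kappa=L/\log h,\quad M=\max\{X,Y\}.
\end{gather*}
Our assumption gives
\begin{equation}\label{large}
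q>3600,\qquad\text{and}\qquad h>130\ \text{ or }\ q>\max\{a,b\}\ge10^5.
\end{equation}
Since $a^x,b^y<q$ and $a^X,b^Y<q^T$, we have
\begin{equation}\label{trivial}
\Delta<\frac{TL^2}{\log a\,\log b}.
\end{equation}
If $x=y=1$, then also $q^T<(a+b)^M$, so
\begin{equation}\label{trivial1}
\max\{\Delta,T\}<M<\kappa T\qquad(x=y=1).
\end{equation}

Choose $\alpha=\pm a$ and $\beta=\pm b$ congruent to $1$ modulo $c$, and modulo $4$ if $c=2$.
Reducing \eqref{abc} by this modulus shows that $\alpha^x,\beta^y$ have opposite signs, and so do $\alpha^X,\beta^Y$.
Thus, with
\[
\cA=\alpha^x,\qquad \cB=\beta^y,\qquad \gamma=\cA/\cB,
\]
we have $|\cA-\cB|=q$ and $|\alpha^X-\beta^Y|=c^Z$.
We write $\nu_p$ for the $p$-adic valuation.

\begin{lem}\label{coprime}
$\gcd(x,y)=\gcd(X,Y)=1.$ In particular, $\Delta\ne0.$
\end{lem}

\begin{proof}
Let a prime $\ell$ divide $x$ and $y$.
It is odd, as $\cA\cB<0$.
The numbers $\alpha^{x/\ell}$ and $\beta^{y/\ell}$ are congruent modulo each prime $p\mid c$, and modulo $4$ if $c$ is even.
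Hence $R=(\cA-\cB)/(\alpha^{x/\ell}-\beta^{y/\ell})$ satisfies $\nu_p(R)=\nu_p(\ell)$ for all $p\mid c$.
As $R\mid q$, we get $R\mid\ell$.
But $R>3^{\ell-1}/2>\ell$.
The same argument applies to $X,Y$.
\end{proof}

We call the situation \emph{regular} if $c$ is odd or $\alpha\equiv\beta\equiv1\pmod4$, and \emph{twisted} otherwise.
In the twisted case $c\equiv2\pmod4$ and $c\ge6$, so $h\ge5$ and the odd part of $q$ exceeds $q^{0.613}$.
Also $\alpha^x\equiv\beta^y$ and $\alpha^X\equiv\beta^Y\pmod4$.
As $\gcd(x,X)=\gcd(y,Y)=1$, this forces $\alpha\equiv\beta\equiv-1\pmod4$.
By Lemma \ref{coprime}, $x,y,X,Y$ are then all odd and $\Delta$ is even.

For a prime $p\mid c$, let $\lambda_p,\mu_p$ be the $p$-adic logarithms of $\alpha,\beta$, or of $-\alpha,-\beta$ if $p=2$ in the twisted case.
Recall that $\nu_p(\log u)=\nu_p(u-1)$ if $u\equiv1$ modulo $p$ (modulo $4$ if $p=2$).
Hence
\begin{equation}\label{logs}
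\nu_p(x\lambda_p-y\mu_p)=\nu_p(q),\qquad \nu_p(X\lambda_p-Y\mu_p)=\nu_p(c^Z).
\end{equation}
Put
\[
G=\prod_{p\mid c}p^{\min\{\nu_p(\lambda_p),\,\nu_p(\mu_p)\}},\qquad D=q/G.
\]
Every $p\mid c$ divides $G$, and $4\mid G$ if $c$ is even.
In all cases $G$ divides $a^2-1$ and $b^2-1$.
More precisely, writing $G_o$ for the odd part of $G$,
\begin{equation}\label{Gsize}
G\le h+1\ \ \text{(regular)};\qquad 2G<h^2,\ \ 2G_o\le h+1\ \ \text{(twisted)}.
\end{equation}

\begin{lem}\label{div}
$D$ is an integer dividing $\Delta.$ If $Z>z,$ then $\Delta/D$ is prime to $c.$
\end{lem}

\begin{proof}
By \eqref{logs}, $G\mid q$.
Let $E_1,E_2$ be the two linear forms in \eqref{logs}.
Then $\pm\Delta\lambda_p=YE_1-yE_2$ and $\pm\Delta\mu_p=XE_1-xE_2$.
So $\nu_p(\Delta G)\ge\nu_p(q)$, with equality if $Z>z$, because $\gcd(X,Y)=1$.
\end{proof}

In the regular case $D\ge2$, by \eqref{Gsize}.
In the twisted case with $Z>z$, the lemma shows that $D$ is even and $z\ge2+\nu_2(\Delta)\ge3$.
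Since $q>3600$, we then have
\begin{equation}\label{twq}
q\ge18^3=5832;\qquad q\ge6^5=7776\ \text{ if }4\mid\Delta;\qquad q\ge10^4\ \text{ if }5\mid c.
\end{equation}

\section{Lower bounds for solutions}\label{sec-lower}

\begin{lem}\label{xy>1}
If $(x,y)\ne(1,1),$ then $q>17000,$ $D>24$ and
\[
T>\frac{\Delta}{D}\max\Bigl\{28,\ \frac29\,q^{1/3}\Bigr\}.
\]
\end{lem}

\begin{proof}
Here $h<\sqrt q$, so $q>17000$ by \eqref{large}.
By \eqref{trivial}, it is enough to bound $D$ and $J=D(\log a)(\log b)/L^2$ from below.

In the regular case $D\ge q/(h+1)>24$.
The function $(\log t)^2/(t+1)$ takes its minimum on $[2,\sqrt q\,]$ at an endpoint.
So $J\ge\min\{0.16\,q/L^2,\ q/(4\sqrt q+4)\}$, which suffices for $q>17000$.

In the twisted case $\max\{x,y\}\ge3$, so $h<q^{1/3}$ and $D>2q/h^2>24$.
Hence $J>2q(\log h)^2/(hL)^2>2q^{1/3}/9$, which exceeds $28$ if $h>130$.
If $h\le130$, then \eqref{large} gives $J>2q^{1/3}(\log10^5)/(3L)>28$.
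\end{proof}

\begin{lem}\label{T3}
If $x=y=1,$ then $T\ge3.$
\end{lem}

\begin{proof}
Suppose that $T<3$, so that $2\le h<q^{3/M}$.
By \eqref{Gsize} and Lemma \ref{div}, in the regular case $q\le(M-1)(h+1)$.
In the twisted case the odd part of $D$ divides $\Delta/2$, so $4q^{0.61}\le(M-1)(h+1)$.
If $M=4$, the case is regular, and $q\le3(q^{3/4}+1)$ is false.
In any case
\[
4q^{0.61}\le(M-1)(q^{3/M}+1),
\]
which is false for $M=5$.
For $6\le M<3L/\log2$, the right side is below $1.5Mq^{3/M}$.
By convexity in $M$ this is at most $9\sqrt q<4q^{0.61}$.
So $M\le3$.
If $\Delta=1$, the case is regular and $D\ge2$ cannot divide $\Delta$.
By symmetry we are left with $(X,Y)=(1,3)$.

Now $b(b^2-1)=q(c^{Z-z}-1)$.
Thus $K=(b^2-1)/q$ is an integer with $0<K<b$ and $bK+1=c^{Z-z}$.

If $Z\le2z$, then $bK+1$ divides $b^2-1$, hence also $K^2-1$, so $K=1$.
Then $b-1$ and $b+1$ are powers of $c$, and $q\le8$.

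If $Z>2z$, then $bK\equiv-1\equiv-b^2\pmod q$, so $K=q-b=a$.
Then $c^{Z-z}=ab+1=q(b-a)$, so $b-a$ and $b+a$ are powers of $c$ greater than $1$.
This gives $c=2$ and $b-a=2$, and $b^2-1=aq$ becomes $q=8$.
Both cases contradict \eqref{large}.
\end{proof}

Thus $T\ge3$ in all cases, and $\Delta/D$ is prime to $c$.
Let $r\mid\Delta$ and $\theta\in r^{-1}\Z$.
For every prime $p$ we have
\begin{equation}\label{binom}
\nu_p\binom{\theta}{i}\ge-i\,\nu_p(r)-\nu_p(i!),\qquad\text{and}\qquad\nu_p\binom{\theta}{i}\ge0\ \text{ if }p\nmid r.
\end{equation}
For $p\mid c$ we have $\nu_p(q/r)\ge\nu_p(G)$, which is at least $1$, and at least $2$ if $p=2$.
So the binomial series $\gamma^\theta=\sum_i\binom{\theta}{i}(\gamma-1)^i$ converges in $\Z_p$.
Its sum is $1$ modulo $p$ (modulo $4$ if $p=2$) and has logarithm $\theta(x\lambda_p-y\mu_p)$.

When $x=y=1$, we may and do assume that $X>Y$.
Let $s$ be a positive integer, even in the twisted case.
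Taking logarithms and using \eqref{logs}, we find
\begin{equation}\label{root}
\nu_p\bigl(\beta^s\gamma^{sX/\Delta}-1\bigr)=\nu_p(sc^Z/\Delta)\qquad(p\mid c,\ x=y=1).
\end{equation}

\begin{lem}\label{gap}
Let $x=y=1.$
\begin{itemize}
\item[\rm(i)] In the regular case, $qG$ divides $2\bigl(X|\alpha-1|+Y|\beta-1|\bigr).$ Hence $M\ge G/2$ and $T>25.$
\item[\rm(ii)] In the twisted case, $G<0.75\,(2.4+1.09\kappa)\,T^2.$ Hence $T>10,$ and $T>11.6$ if $q\ge10^4.$
\end{itemize}
\end{lem}

\begin{proof}
Take $s=1$ in (i) and $s=2$ in (ii), and put $r=\Delta/s$, $\theta=X/r$.
By \eqref{binom}, each term with $i>s$ of the series for $\gamma^\theta$ has valuation at least that of $(q/r)^{s+1}/(s+1)!$.
As $T\ge3$, it follows from \eqref{root} that
\[
F=\Delta^s\Bigl(\beta^s\sum_{i=0}^{s}\binom{\theta}{i}(\gamma-1)^i-1\Bigr)
\]
satisfies $\nu_p(F)\ge\nu_p\bigl(s^{s+1}q^sG/(s+1)!\bigr)$ for all $p\mid c$.

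(i) Here $F=X(\alpha-1)-Y(\beta-1)$, and $\alpha-1$, $\beta-1$ have opposite signs.
This gives the divisibility, and $qG/2\le|F|\le Mq$.
Since also $M>D$, we have $M>\sqrt{q/2}$.
If $h>130$, then $T>\sqrt{q/2}\,(\log131)/L>25$ by \eqref{trivial1}.
Otherwise $q>10^5$ and $T>D/\kappa\ge q(\log2)/(131L)>25$.

(ii) Here $F=(Xa+Yb)^2+XYq^2-\Delta^2>0$, so $F\ge4q^2G/3$.
The function $t/\log t$ increases for $t\ge5$, one of $a,b$ is below $q/2$, and the other is above $q/2$.
As $\log(q/2)>0.92L$ by \eqref{twq}, we get
\[
Xa+Yb<TL\Bigl(\frac{a}{\log a}+\frac{b}{\log b}\Bigr)<1.544\,Tq,\qquad XY<1.09\,\kappa T^2.
\]
The bound for $G$ follows.
With $D<\kappa T$ it gives
\[
q<0.75\,\kappa\,(2.4+1.09\kappa)\,T^3.
\]
If $h>130$, use $\kappa\le L/\log131$.
The resulting lower bound for $T$ increases with $q$, and it exceeds $10$ at $q=5832$ and $11.6$ at $q=10^4$.
Otherwise $q>10^5$ and $\kappa\le L/\log5$, which gives $T>12$.
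\end{proof}

\section{Upper bounds for solutions}\label{sec-upper}

Fix an integer $s\ge0$ and a real number $\theta>s$.
For $n\ge0$ put $N=2n+s$.
Let $P_n(A,B)$ and $Q_n(A,B)$ be, respectively, the coefficients of
\begin{align*}
w^{n+s}&\ \text{ in }\ (1+Aw)^{n+\theta}(1+Bw)^{n+s-\theta},\\
w^{n}&\ \text{ in }\ (1+Aw)^{n+s-\theta}(1+Bw)^{n+\theta}.
\end{align*}
They are forms of degrees $n+s$ and $n$.
Writing $1+(1+t)w=(1+w)+tw$, we obtain
\begin{equation}\label{PQ}
\begin{split}
P_n(1+t,1)&=\sum_{i=0}^{n+s}\binom{n+\theta}{i}\binom{N-i}{n}t^i,\\
Q_n(1+t,1)&=\sum_{i=0}^{n}\binom{n+s-\theta}{i}\binom{N-i}{n+s}t^i.
\end{split}
\end{equation}
The next lemma is classical; part (iii) is Sonin's argument as in \cite[\S7.32]{Sz}.

\begin{lem}\label{pade}
The following hold.
\begin{itemize}
\item[\rm(i)] The series $P_n(1+t,1)-(1+t)^\theta Q_n(1+t,1)$ is divisible by $t^{N+1}.$
\item[\rm(ii)] If $\theta\notin\Z$ or $\theta>n+s,$ then $P_nQ_{n+1}-P_{n+1}Q_n$ is a nonzero constant times $(A-B)^{N+1}.$
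\item[\rm(iii)] If $AB<0,$ then
\[
|P_n|\le\binom{n+\theta}{n+s}|A-B|^{n+s},\qquad|Q_n|\le\binom{n+\theta}{n}|A-B|^n.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The coefficient of $t^i$ is a polynomial in $\theta$ of degree at most $i$.
If $u=n+\theta$ is one of $0,1,\dots,N$, then $P_n(1+t,1)$ is the $(n+s)$-th elementary symmetric function of $u$ copies of $1+t$ and $N-u$ copies of $1$.
Passing to complementary subsets shows that it equals $(1+t)^{u-n}Q_n(1+t,1)$.
So the coefficient has $N+1$ zeros, and it vanishes identically if $i\le N$.

(ii) The form has degree $N+1$ and is divisible by $(A-B)^{N+1}$, by (i).
The leading coefficients in \eqref{PQ} show that the constant is
\[
\binom{n+\theta}{n+s}\binom{n+s-\theta}{n}\frac{(N+2)(s-\theta)}{(n+1)(n+s+1)}\ne0.
\]

(iii) Put $\xi=(A+B)/(A-B)\in(-1,1)$.
Each form equals $(A-B)^kf(\xi)$, where $f$ is the Jacobi polynomial $P_k^{(\sigma,\tau)}$, by \cite[(4.3.2)]{Sz}.
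Here $(k,\sigma,\tau)$ is $(n+s,\theta-s,-\theta)$ for $P_n$ and $(n,s-\theta,\theta)$ for $Q_n$.
We may assume that $k\ge1$, so that $\rho=k(k+\sigma+\tau+1)>0$.
Jacobi's differential equation gives
\[
\frac{d}{d\xi}\Bigl(f^2+\frac{1-\xi^2}{\rho}\,f'^2\Bigr)=\frac{2f'^2}{\rho}\bigl(\sigma-\tau+(\sigma+\tau+1)\xi\bigr).
\]
The last factor is increasing, except for $P_n$ with $s\ge1$, where it is positive on $[-1,1]$.
So the function being differentiated is largest at an endpoint, and
\[
|f(\xi)|\le\max\Bigl\{\Bigl|\binom{k+\sigma}{k}\Bigr|,\ \Bigl|\binom{k+\tau}{k}\Bigr|\Bigr\}.
\]
Comparing the factors of these binomial coefficients gives the assertion.
\end{proof}

For $r\mid\Delta$ and $p\mid r$, put $\omega_p=p^{\nu_p(r)+1/(p-1)}$.
Let $\omega$ be the product of the $\omega_p$ with $p\mid c$, and $\omega'$ the product of the others.
The following inequality is the main tool of the paper.

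\begin{lem}\label{main}
Let $r\mid\Delta,$ let $s$ be an integer with $0\le s\le T-3,$ and let $\theta\in r^{-1}\Z$ with $\theta>s.$
Assume that $\theta\notin\Z$ or $\theta>T.$
Let $U,V$ be nonzero integers with
\[
\nu_p(V\cB^s\gamma^\theta-U)\ge\nu_p(c^Z/r)\quad\text{for all }p\mid c.
\]
Then, for some integer $n\ge0$ with $(T-s-5)/2<n\le(T-s-1)/2,$
\[
q^{n+1}\le r\,\omega^{2n+s}\,\omega'^{\,n+s}\biggl(|V|\binom{n+\theta}{n+s}+\frac{|U|}{q^s}\binom{n+\theta}{n}\biggr).
\]
\end{lem}

\begin{proof}
The given range contains two consecutive integers $n\ge0$.
By Lemma \ref{pade}\,(ii), for one of them the rational number $\Lambda=VP_n(\cA,\cB)-UQ_n(\cA,\cB)$ is nonzero.
Write
\[
\Lambda=V\cB^{n+s}\bigl(P_n(\gamma,1)-\gamma^\theta Q_n(\gamma,1)\bigr)+\cB^nQ_n(\gamma,1)\bigl(V\cB^s\gamma^\theta-U\bigr).
\]
Let $p\mid c$, put $\varepsilon=0$ if $p\nmid r$ and $\varepsilon=1/(p-1)$ otherwise, and expand in powers of $\gamma-1$.
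By \eqref{binom} and \eqref{PQ}, a term of degree $i\ge1$ has valuation at least
\[
\nu_p(q/r)+(i-1)\bigl(\nu_p(q/r)-\varepsilon\bigr),
\]
which is positive and increases with $i$.
So $Q_n(\gamma,1)\in\Z_p$.
Lemma \ref{pade}\,(i) and $N+1\le T$ now give
\[
\nu_p(\Lambda)\ge\nu_p(q^{N+1}/r)-N(\nu_p(r)+\varepsilon).
\]
For $p\nmid c$, \eqref{binom} gives $|\Lambda|_p\le\omega_p^{\,n+s}$ if $p\mid r$, and $|\Lambda|_p\le1$ otherwise.
The product formula yields $|\Lambda|\ge q^{N+1}/(r\omega^N\omega'^{\,n+s})$.
Compare this with Lemma \ref{pade}\,(iii).
\end{proof}

\begin{lem}\label{descent}
Let $r\ge3$ divide $\Delta,$ with $\Delta/r$ even in the twisted case, and suppose that $W=\omega^2\omega'<q.$
Put $\eta=1$ if $x=y=1,$ and $\eta=0$ otherwise.
Then
\begin{equation}\label{key}
\frac{T-5}{2}\,\log\frac qW<\Bigl(\frac Tr-\eta\Bigr)L+\log\bigl(r(T+1)\bigr).
\end{equation}
\end{lem}

\begin{proof}
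By Lemma \ref{coprime} and $r\mid\Delta$, there are integers $m,X',Y'$ with
\[
(X,Y)=m(x,y)+r(X',Y'),\qquad0<m<r.
\]
Put $\theta=m/r$, and write $\beta^{Y'}\alpha^{-X'}=U/V$ in lowest terms.
In the twisted case $xY'-X'y=\pm\Delta/r$ is even, so $X'+Y'$ is even and $U\equiv V\pmod4$.
Thus, for every $p\mid c$, the number $V\gamma^\theta/U$ is $1$ modulo $p$ (modulo $4$ if $p=2$).
Its logarithm is $(X\lambda_p-Y\mu_p)/r$.
By \eqref{logs}, Lemma \ref{main} applies with $s=0$.

Since $-x<X'<X/r$ and $-y<Y'<Y/r$, we have $|U|,|V|<q^{T/r+1-\eta}$.
Also $2\binom{n+\theta}{n}\le2(n+1)\le T+1$.
Hence $(q/W)^n<r(T+1)q^{T/r-\eta}$ with $n>(T-5)/2$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec-proof}

\subsection{Divisors of $\Delta$}

\begin{lem}\label{medium}
$\Delta$ has no prime factor $\ell$ with $5\le\ell\le\sqrt q/2.$
Further, $9\nmid\Delta$ and $16\nmid\Delta,$ and $8\nmid\Delta$ in the regular case.
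\end{lem}

\begin{proof}
Otherwise use \eqref{key} with $r=\ell$, $9$ or $8$.
Then $\sqrt W$ is at most $\ell^{\ell/(\ell-1)}$, $3^{5/2}$ or $16$, respectively.
Put
\[
\Phi(t)=\frac12\log\frac qW-\frac{tL}{r}.
\]
For $t\le1.22$ this increases with $q$.
As $q\ge4r^2$, for a prime $r=\ell$ we have
\begin{equation}\label{Phi}
\Phi(t)\ge\log2-\frac{2t\log(2\ell)}{\ell}-\frac{\log\ell}{\ell-1}.
\end{equation}
In each case below $\Phi$ is positive, so $W<q$.

\smallskip\noindent{\it Case where $(x,y)\ne(1,1)$.}
By Lemma \ref{xy>1}, $T<1.22(T-5)$ and $r<(9T/2)^{3/2}/2$.
We have $\Phi(1.22)>0.45$, by \eqref{Phi} for $r\ge67$ and by evaluation at $q=17000$ for smaller $r$.
So \eqref{key} gives
\[
0.45\,(T-5)<\log\bigl((9T/2)^{3/2}(T+1)/2\bigr),
\]
which is false for $T\ge28$.

\smallskip\noindent{\it Regular case with $x=y=1$.}
The quantity $(5/r-1)L+\log r$ is negative for $r\ge7$.
So, whenever $x=y=1$, \eqref{key} gives
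\begin{equation}\label{key1}
\Phi(1)\,(T-5)<\begin{cases}\log(5T+5)&\text{if }r=5,\\ \log(T+1)&\text{if }r\ge7.\end{cases}
\end{equation}
For $r\ge31$, \eqref{Phi} gives $\Phi(1)>0.31$.
For smaller $r$, evaluation at $q=3600$ gives these lower bounds:
\[
\begin{array}{c|cccccccccc}
r&5&7&8&9&11&13&17&19&23&29\\ \hline
\Phi(1)&.44&.65&.29&.43&.71&.68&.60&.55&.45&.32
\end{array}
\]
So \eqref{key1} contradicts $T>25$.

\smallskip\noindent{\it Twisted case with $x=y=1$.}
Here $q\ge5832$ and $T>10$.
If $r=8$, then $16\mid\Delta$ and $q\ge6^6$.
If $r=\ell\mid c$, then $q\ge8\ell^3$.
If $r=\ell\nmid c$, then $W=\ell^{\ell/(\ell-1)}$.
It follows that $\Phi(1)>0.6$ for all $r\ge7$, and $\Phi(1)>1.5$ if $r=5\nmid c$.
If $r=5\mid c$, then $q\ge10^4$, so $\Phi(1)>0.75$ and $T>11.6$.
Each possibility contradicts \eqref{key1}.
\end{proof}

A prime $p\mid c$ can exceed $\sqrt q/2$ only if $c=p$ and $z=2$.
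So, by Lemmas \ref{xy>1} and \ref{medium}, one of the following holds.
\begin{itemize}
\item[(A)] $x=y=1$ and $D\mid24$, with $D\mid12$ in the regular case.
\item[(B)] $c=p$ is a prime, $p\ge61$, $z=2$ and $G=D=p$.
\end{itemize}
In (A), \eqref{Gsize} gives $h\ge q/12-1$ in the regular case and $h\ge2q^{0.613}/3-1$ in the twisted case.
So $h>q^{0.56}$ and $\kappa<1.79$.
In (B), $h\ge p-1>q^{0.49}$.

To remove large prime factors we use the case $\mu=4$, ${\rm g}=1$ of \cite[Theorem 2]{Bu}.

\begin{prop}[Bugeaud]\label{bugeaud}
Let $m>1$ be an integer.
Let $\alpha_1,\alpha_2>1$ be multiplicatively independent integers congruent to $1$ modulo $m,$ and modulo $4$ if $m$ is even.
Let $b_1,b_2$ be coprime positive integers, and put $b'=b_1/\log\alpha_2+b_2/\log\alpha_1.$
If $m^e$ divides $\alpha_1^{b_1}-\alpha_2^{b_2},$ then
\[
e\le\frac{53.6\log\alpha_1\log\alpha_2}{\log^4m}\,\max\{\log b'+\log\log m+0.64,\ 4\log m\}^2.
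\]
\end{prop}

\begin{lem}\label{big}
$\Delta/D$ has no prime factor greater than $3.$
\end{lem}

\begin{proof}
Let $\ell$ be such a factor.
Then $\ell\nmid c$ and $\ell>\sqrt q/2$, so $\ell\ge31$ and $L<2\log(2\ell)$.
Also $T>0.98\,\ell>30$, by \eqref{trivial1} with $D\ge2$, or by Lemma \ref{xy>1}.

Suppose that $\ell\le2q/3$, and use \eqref{key} with $r=\ell$ and $W=\ell^{\ell/(\ell-1)}$.
If $\ell\le500$, we obtain $0.98(T-5)<0.27\,T+\log(2T^2)$, which is false for $T>30$.
If $\ell>500$, we obtain $0.19(T-5)<0.03\,T+\log(2T^2)$, which is false for $T>490$.
Hence $\ell>2q/3$ and $\Delta>2400D$.

Put $g=\log G$ and $\tau=Tg^2/(\log a\log b)$.
In both (A) and (B) we have $L\le2g$ and $G\ge60$.
Apply Proposition \ref{bugeaud} with $m=G$, $(\alpha_1,\alpha_2)=(a^2,b^2)$, $(b_1,b_2)=(X,Y)$ and $e=\lfloor T\rfloor$.
Since $b'g<2\tau$ and $g^2<4\log a\log b$, it gives
\[
\tau<4+214.4\max\{(\log2\tau+0.64)/g,\ 4\}^2,
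\]
so $\tau<3435$.
By \eqref{trivial}, $\Delta<3435\,(L/g)^2$.
This is less than $4200$ if $D=2$, less than $5400$ if $D\le5$, and at most $13740$ in any case.
Each bound contradicts $\Delta>2400D$.
\end{proof}

Thus in (A) we have $\Delta\mid12$, or the case is twisted and $\Delta\mid24$.
In (B) we have $\Delta=kp$ with $k\mid12$.

\subsection{Case (A)}

Here $\Delta\ge D\ge2$.
By \eqref{root} and \eqref{trivial1}, Lemma \ref{main} applies with
\[
s=2,\qquad\theta=2X/\Delta,\qquad r=\Delta/\gcd(2,\Delta),\qquad U=V=1.
\]
Indeed, $\theta$ is an integer only if $\Delta=2$, and then $\theta=X>T$.
Evaluating the series $(1-t)^{-u-1}$ at $t=4/5$ shows that $\binom{j+u}{j}\le(5/4)^j5^{u+1}$ for $u\ge0$.
With $\Omega=(\omega\omega')^2$, the lemma therefore gives
\[
\Bigl(\frac{4q}{5\Omega}\Bigr)^{n+1}\le\frac r2\cdot5^\theta,\qquad n+1>\frac{T-5}2.
\]
As $\theta<2\kappa T/\Delta<3.58\,T/\Delta$, we obtain
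\[
\frac{T-5}{2}\log\frac{4q}{5\Omega}<\log\frac r2+\frac{5.77\,T}{\Delta}.
\]
Using $q>3600$, and $q\ge7776$ when $\Delta=24$, we find the following bounds.
\[
\begin{array}{c|ccccccc}
\Delta&2&3&4&6&8&12&24\\ \hline
\Omega&1&27&16&27&64&432&1728\\
T<&18&30&12&9&9&13&13
\end{array}
\]
In the regular case, Lemma \ref{gap}\,(i) gives $T>G/(2\kappa)>83$.
In the twisted case, Lemma \ref{gap}\,(ii) gives $T^2>q/(3.27\Delta)$.
By \eqref{twq}, this means $T>29$ if $\Delta=2$, and $T>14$ if $\Delta\in\{4,6,8,12\}$.
If $\Delta=24$, then $T>25/\kappa>13$.
So (A) is impossible.

\subsection{Case (B) with $(x,y)\ne(1,1)$}

By symmetry, let $y\ge2$.
Then $b=p-1$, $y=2$, $a=2p-1$ and $x=1$.
As $\gcd(y,Y)=1$, $Y$ is odd, and $X$ is even because $\alpha^X\beta^Y<0$.

If $Y\ge3$, reducing the second equation modulo $(p-1)^2$ gives $Z\equiv2X\pmod{p-1}$.
So $Z$ is even and
\[
(p^{Z/2}+a^{X/2})(p^{Z/2}-a^{X/2})=(p-1)^Y.
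\]
The first factor is $2$ modulo $p-1$, hence a power of $2$.
It exceeds $2$, so $4\nmid p-1$.
It is therefore at most $2^Y$, while the smaller second factor is at least $((p-1)/2)^Y$.
This is absurd.

If $Y=1$, then $2X-1=kp$, and \eqref{logs} gives $X(2p+2p^2)\equiv p+p^2/2\pmod{p^3}$.
Hence $p\mid2k+1$, which is impossible for $k\le12$.

\subsection{Case (B) with $x=y=1$}

We quote the following consequence of \cite[Lemma 6]{Sc}.

\begin{prop}[Scott]
If $c$ is a prime greater than $13,$ then no two distinct solutions to \eqref{abc} satisfy both $x\equiv X$ and $y\equiv Y\pmod2.$
\end{prop}

With Lemma \ref{coprime}, this shows that $\Delta$ is odd, so $k\in\{1,3\}$.
If $k=3$, use \eqref{key} with $r=3$ and $W=3^{3/2}$.
Put $\Phi=(L/3-\log W)/2>0.54$.
Then $\Phi\cdot(T-9)<3.3+\log(3T+3)$, contrary to $T>25$.
So $X=Y+p$.

Write $\alpha=1+\delta pu$ and $\beta=\alpha-\delta p^2$, where $\delta=\pm1$ and $0<u<p$.
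Then $a=pu+\delta$ and $b=p(p-u)-\delta$.
By Lemma \ref{gap}\,(i), $p^2$ divides $Xu+Y(p-u)=p(Y+u)$.
So $Y=jp-u$ with $j\ge1$.

\smallskip\noindent{\it Case where $j=1$.}
By \eqref{logs}, $p\log\alpha-Y\log(1-\delta p^2/\alpha)\equiv0\pmod{p^5}$.
Expanding and dividing by $p^3$, we get
\[
\frac{u^2}{2}+\delta-\frac23\,\delta pu^3-\frac32\,pu\equiv0\pmod{p^2}.
\]
Thus $u^2\equiv-2\delta\pmod p$.
Substituting this in the cubic term gives
\[
3u^2-pu+6\delta\equiv0\pmod{p^2}.
\]
The left side lies strictly between $-p^2$ and $2p^2$.
If it is $0$, then $u\mid6$ and $p\le19$.
If it is $p^2$, then $(6u-p)^2-13p^2=-72\delta$, but $\pm72$ are not squares modulo $13$.

\smallskip\noindent{\it Case where $j\ge2$.}
If $u>p/4$, then $a>q/4$ and $X>2p$.
If $u<p/4$, then $b>3q/4$ and $Y>7p/4$.
Since $a^X,b^Y<q^T$ and $p\ge61$, either way $T>1.66\,p$.
Also $Y<1.1\,T$, because $(q/2)^Y<q^T$.

By \eqref{root} and \eqref{trivial1}, Lemma \ref{main} applies with $r=1$, $s=p$, $\theta=X$ and $U=V=1$.
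It gives $q^{n+1}\le2^{n+X+1}$, so
\[
\frac{T-p-3}{2}\,\log\frac q2<(1.1\,T+p)\log2.
\]
For $p\ge61$ this implies $T<1.55\,p$, a contradiction.
This completes the proof of Theorem \ref{th2}, and with it that of Theorem \ref{th1}. \qed

\section{Concluding remarks}

Inequality \eqref{key} bounds $T$ only when $q^{1-2/r}>W$.
For $r=3$ dividing $c$, this asks for $q>27^3$.
The method therefore cannot reach the smallest triples, among them the exceptions \eqref{four}, and this is why Proposition \ref{styer} is needed.

\begin{prob}
Settle the finitely many triples left by Theorem $\ref{th2}$ without a computer.
\end{prob}

\end{document}
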